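\documentclass[12pt]{amsart}
\calclayout
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\O{\Omega}
\def\Levi{\mathscr{L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On the two indices of worm domains]{On the two indices of worm domains:\\ a short proof of Yum's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Yum's theorem relating the Diederich-Forn{\ae}ss index, the Steinness index and the Stein neighborhood bases of worm domains. The two indices are computed together. A weighted geometric mean of two explicit functions realizes every admissible exponent, and the maximum principle on one family of holomorphic curves excludes all the others.
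\end{abstract}

\maketitle

\section{\bf Introduction}

Throughout, a {\it defining function} of a smoothly bounded domain $\O \subset\subset \CC^n$ is a smooth function $\rho$ on a neighborhood of $\overline{\O}$ such that $\O = \{\rho<0\}$ and $d\rho \neq 0$ on $\partial\O$.

\subsection{Diederich-Forn{\ae}ss index and Steinness index}

The {\it Diederich-Forn{\ae}ss index} $DF(\O)$, which goes back to \cite{DF1}, is the supremum of those $\eta \in (0,1)$ for which some defining function $\rho$ makes $-(-\rho)^{\eta}$ strictly plurisubharmonic on $\O$. In 2018, Yum (\cite{Yum}) introduced its exterior counterpart. The {\it Steinness index} $S(\O)$ is the infimum of those $\eta>1$ for which some defining function $\rho$ makes $\rho^{\eta}$ strictly plurisubharmonic on $U \setminus \overline{\O}$, for some neighborhood $U$ of $\partial\O$. The conventions are $\sup\emptyset = 0$ and $\inf\emptyset = \infty$, and $\O$ {\it admits the Steinness index} when $S(\O)<\infty$.

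\subsection{Stein neighborhood bases}

The set $\overline{\O}$ has a {\it Stein neighborhood basis} if each of its neighborhoods contains a pseudoconvex domain containing $\overline{\O}$. It has a {\it strong Stein neighborhood basis} if, for some defining function $\rho$, the sets $\{\rho<\epsilon\}$ are pseudoconvex for all small $\epsilon \ge 0$. The second property implies the first, since the components of these sets that contain $\overline{\O}$ enter any given neighborhood of $\overline{\O}$ as $\epsilon \searrow 0$.

\subsection{Worm domains}

Let $\beta>\frac{\pi}{2}$ and $\mu := \beta-\frac{\pi}{2}$. Let $\phi : \RR \to [0,\infty)$ be any smooth, even, convex function with $\phi^{-1}(0) = [-\mu,\mu]$. The {\it worm domain} of Diederich and Forn{\ae}ss (\cite{DF2}) is
$$ \O_{\beta} := \left\{ (z,w) \in \CC\times\CC^* : \big|z-e^{i\log|w|^2}\big|^2 - 1 + \phi(\log|w|^2) < 0 \right\}. $$
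By convexity, $\phi'>0$ on $(\mu,\infty)$ and $\phi(t) \to \infty$ as $|t|\to\infty$, so the other conditions usually imposed on $\phi$ hold automatically. Our purpose is to reprove the following result.

\begin{thm}[{\cite[Theorem 1.1]{Yum}}] \label{main}
For every $\beta>\frac{\pi}{2}$, the statements below are equivalent.
\begin{itemize}
\item[1.] $\frac12 < DF(\O_{\beta}) < 1$.
\item[2.] $S(\O_{\beta})<\infty$.
\item[3.] $\overline{\O}_{\beta}$ has a Stein neighborhood basis.
\item[4.] $\overline{\O}_{\beta}$ has a strong Stein neighborhood basis.
\end{itemize}
When they hold,
$$ \frac{1}{DF(\O_{\beta})} + \frac{1}{S(\O_{\beta})} = 2. $$
\end{thm}

We shall see that, on either side of the boundary, an exponent $\eta$ occurs exactly when
$$ \left| \frac{1}{\eta} - 1 \right| > \frac{2\beta}{\pi} - 1. $$
The excluded values of $1/\eta$ thus lie in an interval centered at $1$. For $\beta<\pi$ its endpoints are $1/S(\O_\beta)$ and $1/DF(\O_\beta)$, which explains the identity.

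\subsection{Earlier proofs}

The proof in \cite{Yum} first characterizes $S(\O)$ by a third order differential inequality at the weakly pseudoconvex points. For the worm, this inequality is averaged and compared with a Riccati equation. The proof also quotes the value $DF(\O_\beta)=\frac{\pi}{2\beta}$, which Liu (\cite{Liu}) had found by a parallel method, and theorems of Bedford and Forn{\ae}ss (\cite{BF}) and \c{S}ahuto\u{g}lu (\cite{Sah}) on neighborhood bases. Later, Adachi and Yum (\cite{AY}) derived the general boundary characterizations without a metric, using the D'Angelo form. Closest to the present note is the work of Abdulsahib and Harrington (\cite{AH}) on Hartogs domains. They expand the complex Hessian of the signed distance function and reduce to a linear differential inequality, recovering Liu's value and the lower bound for $S(\O_\beta)$.

We use none of these results. In section \ref{section exponents}, the convexity of one function of two real variables and the maximum principle take the place of the boundary characterizations, the Hessian asymptotics, the averaging and the comparison of differential equations. These two arguments are the contribution of this note. They are specific to worm domains, and we do not reprove the results of \cite{Liu} and \cite{Yum} on general domains.

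Several ingredients are borrowed. The plurisubharmonic local defining function \eqref{X} is classical (see \cite[Section 2]{KP}). The cosine weight in Lemma \ref{construction} is what one obtains by integrating the Riccati solutions in \cite{Liu} and \cite{Yum}, and the weight is written in the form $g^{1-\eta}$ in \cite{AH}. Dilating the variable $z$, as we do in Lemma \ref{obstruction}, is a device of Barrett (\cite{Bar}). The annuli in section \ref{section Stein} are those of Simon and Stens{\o}nes (\cite{SS}), who also observed that a refinement of the argument of \cite{DF2} covers the critical case $\beta=\pi$.

\section{\bf Preliminary}

The following notation is used in all later sections.
\begin{itemize}
\item $\O = \O_{\beta}$.
\item $w = e^{\zeta/2}$ with $\zeta = t+i\theta$, so that $t = \log|w|^2$ and $(z,\zeta)$ are local holomorphic coordinates on $\CC\times\CC^*$.
\item $r = |z-e^{it}|^2-1+\phi(t) = |z|^2 - 2\Re(ze^{-it}) + \phi(t)$.
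\item $\Levi_f$ : the complex Hessian of $f$, regarded as a Hermitian form.
\end{itemize}
The sets $\{r \le c\}$ are compact in $\CC\times\CC^*$. If $r = \partial r/\partial z = 0$ at a point, then $z=e^{it}$ and $\phi(t)=1$, so $\partial r/\partial t = \phi'(t) \neq 0$ there. Hence $r$ is a defining function and $\overline{\O} = \{r\le 0\}$.

For a smooth function $f$ on $\RR$ and $c \in \RR$,
\begin{equation} \label{laplace}
\Levi_{e^{c\theta}f(t)} = \tfrac14 e^{c\theta} (f''+c^2 f)\, |d\zeta|^2.
\end{equation}
The locally defined function
\begin{equation} \label{X}
X := e^{\theta} r = \big|ze^{-i\zeta/2}\big|^2 - 2\Re\big(ze^{-i\zeta}\big) + e^{\theta}\phi(t)
\end{equation}
has a pluriharmonic middle term, and therefore
\begin{equation} \label{LX}
\Levi_X = e^{\theta}\left( \big|dz-\tfrac{i}{2}z\,d\zeta\big|^2 + \tfrac14(\phi''+\phi)\,|d\zeta|^2 \right) \ge 0.
\end{equation}

Besides elementary properties of subharmonic functions, we need two textbook facts (\cite[Section 2.6]{Hor}). First, $-\log\dist(\cdot,\partial V)$ is plurisubharmonic on a pseudoconvex domain $V \neq \CC^2$. Second, an open set with smooth boundary is pseudoconvex if it has a plurisubharmonic local defining function near each boundary point. In particular, \eqref{LX} shows that $\O$ is pseudoconvex.

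\section{\bf Admissible exponents} \label{section exponents}

Fix $\eta>0$ with $\eta\neq 1$, and put
$$ \sigma := \sgn(\eta-1), \qquad k := \frac{\eta}{1-\eta}, \qquad D := \{\sigma r>0\}. $$
Thus $D$ is the inside of the worm when $\eta<1$ and the outside when $\eta>1$. In both cases the function to be studied is $\sigma|\rho|^{\eta}$ on $D$.

\begin{thm} \label{exponents}
There are a defining function $\rho$ of $\O$ and a neighborhood $U$ of $\partial\O$ such that $\sigma|\rho|^{\eta}$ is strictly plurisubharmonic on $D\cap U$ if and only if
\begin{equation} \label{condition}
|k|\mu<\frac{\pi}{2}, \qquad \text{that is,} \qquad \left|\frac{1}{\eta}-1\right| > \frac{2\beta}{\pi}-1.
\end{equation}
If \eqref{condition} holds and $\eta<1$, then $\rho$ can be chosen so that $-(-\rho)^{\eta}$ is strictly plurisubharmonic on all of $\O$.
\end{thm}

We prove the two directions as separate lemmas.

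\begin{lem} \label{construction}
Assume $|k|\mu<\frac{\pi}{2}$. Choose $\kappa>|k|$ and $a>\mu$ with $\kappa a<\frac{\pi}{2}$, and a smooth function $g>0$ on $\RR$ with $g(t)=\cos\kappa t$ for $|t|\le a$ and $g(t)=1$ for large $|t|$. Let
$$ \rho := r\, g(t)^{1/k}. $$
Then $u := \sigma|\rho|^{\eta}$ is strictly plurisubharmonic on $\{0<\sigma r<\delta\}$ for some $\delta>0$.
\end{lem}

\begin{proof}
Let $Y := e^{-k\theta}g(t)$. Since $k(1-\eta)=\eta$, the exponential factors in $|X|^{\eta}Y^{1-\eta}$ cancel, and
$$ u = F(X,Y), \qquad F(x,y) := \sigma|x|^{\eta}y^{1-\eta}. $$
The function $F$ is convex on the quadrant $\{\sigma x>0,\ y>0\}$. Indeed, $F_{xx}>0$, and the Hessian determinant vanishes because $F$ is homogeneous of degree one. The chain rule thus gives $\Levi_u \ge F_x\Levi_X + F_y\Levi_Y$, where $F_x = \eta|F|/|x|$ and $F_y = -\eta|F|/(|k|y)$. By \eqref{laplace} and \eqref{LX},
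\begin{equation} \label{key}
\frac{\Levi_u}{\eta|u|} \ \ge\ \frac{\big|dz-\frac{i}{2}z\,d\zeta\big|^2}{|r|} + \frac14\left[ \frac{\phi''+\phi}{|r|} - \frac{g''+k^2g}{|k|g} \right] |d\zeta|^2
\end{equation}
on $D$. The forms $dz-\frac{i}{2}z\,d\zeta$ and $d\zeta$ are linearly independent, so $u$ is strictly plurisubharmonic wherever the bracket is positive.

For $|t|\le a$, the bracket is at least $(\kappa^2-k^2)/|k|>0$. For $|t|\ge a$, it is at least $\phi(a)/|r|-C$, where $C>0$ is an upper bound for $(g''+k^2g)/(|k|g)$ on $\RR$. As $\phi(a)>0$, we may take $\delta=\phi(a)/C$.
\end{proof}

\begin{lem} \label{obstruction}
Let $\rho$ be any defining function of $\O$ and $U$ a neighborhood of $\partial\O$. If $u:=\sigma|\rho|^{\eta}$ is plurisubharmonic on $D\cap U$, then $|k|\mu<\frac{\pi}{2}$.
\end{lem}

\begin{proof}
Suppose that $|k|\mu\ge\frac{\pi}{2}$, and consider the strip $T:=\{\zeta\in\CC : |kt|<\frac{\pi}{2}\}$. For $\zeta\in\overline{T}$ we have $\phi(t)=0$, so $(0,e^{\zeta/2})\in\partial\O$. Near $\partial\O$ write $\rho=hr$ with $h$ positive and continuous. Then $H(\zeta):=h(0,e^{\zeta/2})$ is positive and continuous on $\overline{T}$ and periodic in $\theta$, so it lies between two positive constants.

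For $\epsilon>0$, define the holomorphic curve
$$ f_{\epsilon}(\zeta) := \big( -\sigma\epsilon\, e^{i(k+1)\zeta},\ e^{\zeta/2} \big), \qquad \zeta\in T. $$
Substitution gives
$$ \sigma r\circ f_{\epsilon} = 2\epsilon\, e^{-(k+1)\theta}\cos kt + \sigma\epsilon^2 e^{-2(k+1)\theta}. $$
Hence $f_{\epsilon}$ maps any given compact subset of $T$ into $D\cap U$ once $\epsilon$ is small. Since $(k+1)\eta=k$, we also obtain, as $\epsilon\searrow0$,
$$ (2\epsilon)^{-\eta}\, u\circ f_{\epsilon} \longrightarrow \sigma H^{\eta} e^{-k\theta}(\cos kt)^{\eta} = qP $$
locally uniformly on $T$, where
$$ P := e^{-k\theta}\cos kt = \Re e^{ik\zeta}, \qquad q := \sigma H^{\eta}(\cos kt)^{\eta-1}. $$
Therefore $qP$ is subharmonic on $T$, while $P$ is positive and harmonic.

The function $q$ is continuous and periodic in $\theta$. If $\eta>1$, it is positive and tends uniformly to $0$ as $|kt|\to\frac{\pi}{2}$. If $\eta<1$, it tends uniformly to $-\infty$. In both cases $q$ is nonconstant and attains a maximum $m$ in $T$. But then $qP-mP$ is a nonpositive subharmonic function with a zero in $T$. By the maximum principle it vanishes identically, so $q\equiv m$, a contradiction.
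\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{exponents}}]
The equivalence follows from the two lemmas. For the last assertion we use the standard smooth maximum. Let $\eta<1$, and take $\rho$, $u$, $\delta$ from Lemma \ref{construction}. Choose $c>0$ with $u<-4c$ on the compact set $K:=\{r\le-\delta\}$. Choose $\epsilon>0$ so small that $v:=\epsilon(|z|^2+|w|^2)-3c$ satisfies $-3c\le v\le-2c$ on $\O$. Let $\chi$ be a smooth convex function on $\RR$ with $\chi(s)=|s|$ for $|s|\ge c$, so that $|\chi'|\le1$ and $\chi(s)\le\max(|s|,c)$. Then
$$ \widetilde{u} := \tfrac12\big(u+v+\chi(u-v)\big) $$
is smooth and negative on $\O$. It equals $v$ near $K$, and on $\O\setminus K$ it satisfies
$$ \Levi_{\widetilde{u}} \ge \tfrac12\big(1+\chi'(u-v)\big)\Levi_u + \tfrac12\big(1-\chi'(u-v)\big)\Levi_v > 0. $$
So $\widetilde{u}$ is strictly plurisubharmonic on $\O$. Since $\widetilde{u}=u$ wherever $u>-c$, the function $-(-\widetilde{u})^{1/\eta}$, extended by $\rho$ outside $\O$, is the required defining function.
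\end{proof}

\begin{rmk}
The two lemmas reflect one idea. The function $F$ is linear on rays from the origin, so the convexity step in \eqref{key} loses nothing along a curve on which $X/Y$ is constant. For the borderline weight $g=\cos kt$ we have $Y=P$, and $X\circ f_{\epsilon}=2\sigma\epsilon P+O(\epsilon^2)$. Thus the $f_{\epsilon}$ are such curves, to first order in $\epsilon$.
\end{rmk}

\section{\bf Stein neighborhood bases of worm domains} \label{section Stein}

\begin{thm} \label{Stein}
If $\beta<\pi$, then $\overline{\O}$ has a strong Stein neighborhood basis. If $\beta\ge\pi$, then $\overline{\O}$ has no Stein neighborhood basis.
\end{thm}

\begin{proof}
Let $\beta<\pi$. Then \eqref{condition} holds for some large $\eta>1$; take $\rho$ and $\delta$ from Lemma \ref{construction}. Since $g^{1/k}$ lies between two positive constants, the sets $\{\rho\le\epsilon\}$ are compact in $\CC\times\CC^*$ and decrease to $\overline{\O}$ as $\epsilon\searrow0$. So for small $\epsilon>0$ we have $0<r<\delta$ and $d\rho\neq0$ on $\{\rho=\epsilon\}$. Near this level set, $\rho^{\eta}-\epsilon^{\eta}$ is a plurisubharmonic local defining function of $\{\rho<\epsilon\}$, which is therefore pseudoconvex. The case $\epsilon=0$ is the pseudoconvexity of $\O$.

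Now let $\beta\ge\pi$. As in \cite{SS}, consider the closed annuli
$$ A_s := \left\{ (-\sin s,\,w) : \big|\log|w|^2\big| \le \tfrac{\pi}{2}+s \right\}, \qquad s\ge0. $$
On both boundary circles of $A_s$,
$$ r = \phi\left(\tfrac{\pi}{2}+s\right)-\sin^2 s. $$
The smooth function $\phi$ vanishes on $[-\frac{\pi}{2},\frac{\pi}{2}]$. Hence $A_0\subset\overline{\O}$, and $\phi(\frac{\pi}{2}+s)=o(s^2)$ by Taylor's theorem. So there is $s_0\in(0,\frac{\pi}{2})$ such that the boundary circles of $A_s$ lie in $\overline{\O}$ for $0\le s\le s_0$.

Let $V\neq\CC^2$ be a pseudoconvex domain containing $\overline{\O}$. If $0\le s\le s_0$ and $A_s\subset V$, the maximum principle for $-\log\dist(\cdot,\partial V)$ on $A_s$ gives
$$ \dist(A_s,\partial V)\ge\dist(\overline{\O},\partial V)>0. $$
Thus the set $\{s\in[0,s_0] : A_s\subset V\}$ is closed in $[0,s_0]$. It is also open in $[0,s_0]$ and contains $0$, so it contains $s_0$. Consequently $V$ contains the point $p:=(-\sin s_0,1)$. Since $r(p)=\sin^2 s_0+2\sin s_0>0$, the set $\CC^2\setminus\{p\}$ is a neighborhood of $\overline{\O}$, and it contains no such $V$.
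\end{proof}

\section{\bf The two indices of worm domains}

We can now read off the values found by Liu (\cite{Liu}) and Yum (\cite{Yum}).

\begin{thm} \label{values}
For every $\beta>\frac{\pi}{2}$,
$$ DF(\O_{\beta})=\frac{\pi}{2\beta}, \qquad
S(\O_{\beta})=
\begin{cases}
\dfrac{\pi}{2(\pi-\beta)} & \text{if } \beta<\pi, \\[2mm]
\infty & \text{if } \beta\ge\pi.
\end{cases} $$
\end{thm}

\begin{proof}
By Theorem \ref{exponents}, an exponent $\eta\in(0,1)$ occurs in the definition of $DF(\O_\beta)$ exactly when $\frac{1}{\eta}>\frac{2\beta}{\pi}$. By the same theorem, an exponent $\eta>1$ occurs in the definition of $S(\O_\beta)$ exactly when $\frac{1}{\eta}<2-\frac{2\beta}{\pi}$. The last inequality has a solution $\eta>1$ if and only if $\beta<\pi$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Each of the four statements is equivalent to $\beta<\pi$. For the first two, this follows from Theorem \ref{values}. For the last two, it follows from Theorem \ref{Stein}, because the fourth implies the third. When $\beta<\pi$, Theorem \ref{values} gives
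\[ \frac{1}{DF(\O_{\beta})}+\frac{1}{S(\O_{\beta})} = \frac{2\beta}{\pi}+\frac{2(\pi-\beta)}{\pi} = 2. \qedhere \]
\end{proof}

\end{document}
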